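\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\WW}{\widetilde{W}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\emb}{\hookrightarrow}

\title{A short existence proof for nonlinearly damped evolution inclusions of second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of \textsc{Bacho}'s existence theorem for second-order evolution inclusions with a nonsmooth, state-dependent dissipation potential and a non-monotone perturbation. The velocity is approximated in finite-dimensional subspaces, and the limit of the damping force is identified by comparing two exact energy identities. No incremental minimization, discrete energy inequality or \textsc{Aubin--Lions} lemma is needed. The solution is moreover shown to be strongly continuous in the energy space and to satisfy the energy-dissipation balance at every time. One integrability exponent in the original statement is corrected.
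\end{abstract}

\noindent\textbf{Keywords} Evolution inclusion of second order $\cdot$ Nonlinear damping $\cdot$ Galerkin method $\cdot$ Energy-dissipation balance

\section{Introduction}
\subsection{Problem setting}
This article is concerned with the \textsc{Cauchy} problem
\begin{align}\label{eq:problem}
\begin{cases}
u''(t)+\partial\Psi_{u(t)}(u'(t))+\D\E_t(u(t))+B(t,u(t),u'(t))\ni f(t) &\text{for a.e. }t\in(0,T),\\
u(0)=u_0,\quad u'(0)=v_0.
\end{cases}
\end{align}
The energy $\E_t$ is defined on a space $U$ and has a quadratic principal part. The dissipation potential $\Psi_u$ is convex, possibly nonsmooth, and defined on a second space $V$. The perturbation $B$ is of lower order. \textsc{Bacho} \cite[Theorem 2.4]{Bacho} proved that \eqref{eq:problem} has a solution satisfying an energy-dissipation balance. Our aim is a simpler proof of that theorem.

\subsection{Illustrative example}
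Neither of $U$ and $V$ is required to contain the other. A model case is
\[
\partial_{tt}u+|\partial_tu|^{q-2}\partial_tu+\mathrm{Sgn}(\partial_tu)-\Delta u\ni f
\]
on a bounded domain $\Omega\subset\mathbb{R}^d$, with $U=\mathrm{H}^1_0(\Omega)$, $V=\rL^q(\Omega)$, $d\geq3$ and $q>2d/(d-2)$. It already shows the main obstacle: the velocity need not lie in $U$, so it is not an admissible test function. For applications with state-dependent dissipation, in particular to visco-elasto-plasticity, see \cite{Bacho}.

\subsection{Literature review}
Single-valued equations in this two-space setting were solved by \textsc{Lions} and \textsc{Strauss} \cite{LS}, who combined \textsc{Galerkin} approximation with compactness and monotonicity arguments. \textsc{Strauss} \cite{Strauss} then proved energy identities and strong continuity in time for weak solutions. \textsc{Emmrich} and \textsc{Thalhammer} \cite{ET} obtained existence from a full discretization, using an integration-by-parts inequality derived with \textsc{Steklov} averages.

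We know of no proof for \eqref{eq:problem} other than that of \cite{Bacho}, which is also contained in the thesis \cite{Thesis}. It solves a sequence of minimization problems, derives a discrete energy-dissipation inequality, and studies six interpolants by means of a discrete \textsc{Aubin--Lions} lemma. The damping force is identified with the help of \cite[Lemma 6]{ET}. The limit passage is then repeated to reach general initial data. We return to the \textsc{Galerkin} strategy of \cite{LS} and simplify the argument in the following ways.
\begin{itemize}
\item We look for approximate solutions in $u_0+X$ with $X\subset U\cap V$ finite-dimensional. They exist by \textsc{Peano}'s argument and obey an exact energy identity. All initial data are treated at once.
\item The approximate velocities converge weakly at each fixed time. This suffices for the perturbation, so no estimate of the accelerations is needed.
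\item A few lines of averaging show that the limit obeys the same energy identity. This one fact identifies the damping force, gives the energy-dissipation balance at every time, and comes with strong continuity.
\end{itemize}
The individual devices are classical, and our contribution is their arrangement. Taking the velocity as the unknown is standard \cite[Chapter 33]{Zeidler}, as are polygonal approximations of differential inclusions \cite[Chapter 2]{AC}. Compactness from weak convergence at fixed times appears in \cite{LM}. Lemma \ref{le:wave} is a result of the kind proved in \cite{Strauss}; we obtain it from the averages used in \cite{ET} and the \textsc{Cauchy} sequence argument familiar from parabolic problems \cite[Section 5.9.2]{Evans}. Lemma \ref{le:limits}\,$ii)$ is \textsc{Minty}'s trick in the form used in \cite{Bacho}. None of these results is assumed here.

\subsection{Organization of the paper}
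Section \ref{se:main} lists the hypotheses, compares them with those of \cite{Bacho}, and states the theorem. Section \ref{se:proof} contains the complete proof.

\subsection{Notation and preliminaries}
All duality pairings are written $\langle\cdot,\cdot\rangle$, and $q^*=q/(q-1)$. A lower semicontinuous convex function $\psi:V\to\mathbb{R}$ on a \textsc{Banach} space is continuous and everywhere subdifferentiable. Its conjugate $\psi^*(\eta)=\sup_{v}(\langle\eta,v\rangle-\psi(v))$ satisfies the \textsc{Fenchel--Young} inequality
\begin{align}\label{eq:FY}
\langle\eta,v\rangle\leq\psi(v)+\psi^*(\eta),\quad\text{with equality if and only if }\eta\in\partial\psi(v).
\end{align}
All our spaces are separable, so weak and strong measurability coincide. The letter $C$ denotes constants that may change from line to line.

\section{Topological assumptions and the main result}\label{se:main}
\subsection{Function space setting}
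Let $U,V,W,\WW$ and $Z:=U\cap V$ be real, separable, reflexive \textsc{Banach} spaces, and let $(H,|\cdot|,(\cdot,\cdot))$ be a \textsc{Hilbert} space, with dense and continuous embeddings
\[
Z\emb U\emb\WW\emb H,\qquad Z\emb V\emb W\emb H.
\]
We identify $H$ with $H^*$, so that all these spaces and their duals are contained in $Z^*=U^*+V^*$. The embedding $U\emb\WW$ is compact unless $B(t,u,v)$ is independent of $u$. The embedding $V\emb W$ is compact unless $B(t,u,v)$ is independent of $v$. If the functional $\E^2$ below is not zero, then also $V\emb\WW$.

\subsection{Assumptions on the functionals and operators}
We write $J_R:=\{u\in U:\sup_{t\in[0,T]}\E_t(u)\leq R\}$ and begin with the dissipation potential.
\begin{enumerate}[label=($\Psi$\alph*),leftmargin=3em]
\item\label{Pa} \textbf{Convexity.} Each $\Psi_u:V\to[0,\infty)$, $u\in U$, is convex and lower semicontinuous with $\Psi_u(0)=0$, and $(u,v)\mapsto\Psi_u(v)$ is \textsc{Borel} measurable.
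\item\label{Pb} \textbf{Growth.} There is $q>1$ such that for every $R>0$ and suitable $c_R,C_R>0$,
\[
c_R(\|v\|_V^q-1)\leq\Psi_u(v)\leq C_R(\|v\|_V^q+1)\quad\text{for }u\in J_R,\ v\in V.
\]
\item\label{Pc} \textbf{Lower semicontinuity.} Suppose that $v_n\wto v$ in $\rL^q(0,T;V)$, $\eta_n\wto\eta$ in $\rL^{q^*}(0,T;V^*)$, $J_R\ni u_n(t)\wto u(t)$ in $U$ for every $t$, and $\eta_n\in\partial\Psi_{u_n}(v_n)$ a.e. Then
\[
\int_0^T\big(\Psi_u(v)+\Psi_u^*(\eta)\big)\dd t\leq\liminf_{n\to\infty}\int_0^T\big(\Psi_{u_n}(v_n)+\Psi_{u_n}^*(\eta_n)\big)\dd t.
\]
\end{enumerate}
The energy satisfies the following conditions.
\begin{enumerate}[label=(E\alph*),leftmargin=3em]
\item\label{Ea} \textbf{Structure.} $\E_t=\E^1+\E^2_t$, where $\E^1(u)=\frac12\langle Au,u\rangle$ with $A:U\to U^*$ linear, bounded, symmetric and strongly positive. The functional $\E^2_t:\WW\to\mathbb{R}$ is strongly continuous on $U$, that is, $u_n\wto u$ in $U$ implies $\E^2_t(u_n)\to\E^2_t(u)$.
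\item\label{Eb} \textbf{Time dependence.} For $u\in\WW$, the map $t\mapsto\E^2_t(u)$ belongs to $\rC([0,T])\cap\rC^1(0,T)$ and $|\partial_t\E^2_t(u)|\leq C_1\E^2_t(u)$ with a fixed $C_1>0$. For a.e.\ $t$, the convergence $J_R\ni u_n\wto u$ in $U$ implies $\limsup_n\partial_t\E^2_t(u_n)\leq\partial_t\E^2_t(u)$.
\item\label{Ec} \textbf{Differentiability.} $\E^2_t$ is \textsc{Fr\'echet} differentiable on $\WW$. If $t_n\to t$ and $J_R\ni u_n\to u$ in $\WW$, then $\D\E^2_{t_n}(u_n)\to\D\E^2_t(u)$ in $U^*$.
\item\label{Ed} \textbf{$\lambda$-convexity.} There is $\lambda\geq0$ such that for all $t\in[0,T]$, $u,w\in U$ and $\vartheta\in[0,1]$,
\[
\E_t(\vartheta u+(1-\vartheta)w)\leq\vartheta\E_t(u)+(1-\vartheta)\E_t(w)+\vartheta(1-\vartheta)\lambda|u-w|^2.
\]
\item\label{Ee} \textbf{Growth.} There are $C_2,\sigma>0$ with $\|\D\E^2_t(u)\|_{\WW^*}^\sigma\leq C_2(1+\E^2_t(u)+\|u\|_{\WW})$ for all $t\in[0,T]$ and $u\in\WW$.
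\end{enumerate}
For the perturbation $B:[0,T]\times\WW\times W\to V^*$ we require two properties.
\begin{enumerate}[label=(B\alph*),leftmargin=3em]
\item\label{Ba} \textbf{Continuity.} If $(t_n,u_n,v_n)\to(t,u,v)$ in $[0,T]\times\WW\times W$ and $u_n\in J_R$, then $B(t_n,u_n,v_n)\to B(t,u,v)$ in $V^*$.
\item\label{Bb} \textbf{Growth.} There are $\beta>0$ and $c,\nu\in(0,1)$ such that for all $t\in[0,T]$, $u\in U$, $v\in V$,
\[
c\,\Psi_u^*\big(-B(t,u,v)/c\big)\leq\beta\big(1+\E_t(u)+|v|^2+\Psi_u(v)^\nu\big).
\]
\end{enumerate}

\subsection{Discussion of the assumptions}
These are the hypotheses of \cite{Bacho} with two omissions. We do not list the lower bound and the coercivity of $\E_t$, which follow from \ref{Ea} and \ref{Eb}. Also, \cite{Bacho} imposes \ref{Bb} with $\Psi_{u-rv}(v)$ on the right for all $r\in[0,1)$, whereas we need only $r=0$.

Two conventions deserve mention. First, the strong continuity in \ref{Ea} is stipulated in \cite[Section 1.1]{Bacho} and not repeated in the numbered list there. It is automatic when $U\emb\WW$ is compact, and the proof in \cite{Bacho} uses that compactness to handle $\E^2$. Second, the null set in \ref{Eb} is understood to be independent of the sequence. The application of \textsc{Fatou}'s lemma in \cite[Section 3.4]{Bacho}, where the sequence varies with $t$, relies on the same reading.

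\subsection{Statement of the main result}
\begin{thm}[Main result]\label{th:main}
Under the above assumptions, let $u_0\in U$, $v_0\in H$ and $f\in\rL^2(0,T;H)$. Then there exist $\eta\in\rL^{q^*}(0,T;V^*)$ and $u\in\rC([0,T];U)\cap\rC^1([0,T];H)$ with
\[
u-u_0\in\rW^{1,q}(0,T;V),\qquad u''-f\in\rL^{q^*}(0,T;U^*+V^*),
\]
such that $u(0)=u_0$, $u'(0)=v_0$ and, a.e.\ in $(0,T)$,
\begin{align}
&u''+\eta+\D\E_t(u)+B(t,u,u')=f\quad\text{in }U^*+V^*,\label{eq:equation}\\
&\eta\in\partial\Psi_u(u')\quad\text{in }V^*.\label{eq:inclusion}
\end{align}
With $S(r):=f(r)-B(r,u(r),u'(r))$, the energy-dissipation balance
\begin{align}\label{eq:EDB}
\begin{split}
&\tfrac12|u'(t)|^2+\E_t(u(t))+\int_0^t\Big(\Psi_u(u')+\Psi_u^*\big(S-\D\E_r(u)-u''\big)\Big)\dd r\\
&\qquad=\tfrac12|v_0|^2+\E_0(u_0)+\int_0^t\big(\partial_r\E_r(u)+\langle S,u'\rangle\big)\dd r
\end{split}
\end{align}
holds for every $t\in[0,T]$.
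\end{thm}

\begin{rem}
In \cite{Bacho}, $u$ is only weakly continuous in $U$, and \eqref{eq:EDB} is obtained for almost every $t$ unless $V\emb U$. The statement there also includes $u\in\rW^{2,q^*}(0,T;U^*+V^*)$. Theorem \ref{th:main} gives this whenever $f\in\rL^{q^*}(0,T;U^*+V^*)$, hence always when $q\geq2$. For $q<2$ the exponent must in general be replaced by $\min\{2,q^*\}$, which is the one in the estimates of \cite{Bacho}. Indeed, let all spaces be $\mathbb{R}$, $\E_t(u)=u^2/2$, $\Psi_u(v)=|v|^q/q$, $B=0$ and $f(t)=t^{-1/q^*}$. Then $f\in\rL^2\setminus\rL^{q^*}$, so $u''=f-\eta-u\notin\rL^{q^*}$ for every bounded solution $u$ with $\eta\in\rL^{q^*}$.
\end{rem}

\section{Proof of the main result}\label{se:proof}
After recording some direct consequences of the assumptions, we proceed in four steps.
\begin{itemize}
\item[\textbf{1)}] We prove a chain rule for each of the two parts of the energy.
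\item[\textbf{2)}] We solve the problem in finite dimensions, with a uniform energy bound.
\item[\textbf{3)}] We extract a limit that satisfies \eqref{eq:equation}.
\item[\textbf{4)}] We compare energy identities to obtain \eqref{eq:inclusion} and \eqref{eq:EDB}.
\end{itemize}

\subsection{Consequences of the assumptions}
Condition \ref{Eb} gives $\E^2_t\geq0$ and, by integration,
\begin{align}\label{eq:times}
0\leq\E_s(u)\leq e^{C_1T}\E_t(u)\quad\text{for }s,t\in[0,T],\ u\in U.
\end{align}

\begin{lem}[Bounds]\label{le:bounds}
Let $u\in J_R$, $v\in V$ and $\eta\in\partial\Psi_u(v)$. With constants depending on $R$,
\begin{align}
\|u\|_U+|\partial_t\E_t(u)|+\|\D\E^2_t(u)\|_{\WW^*}&\leq C,\label{eq:bE}\\
\|\eta\|_{V^*}^{q^*}+\|B(t,u,v)\|_{V^*}^{q^*/\nu}&\leq C\big(1+|v|^{2/\nu}+\|v\|_V^q\big).\label{eq:bB}
\end{align}
With a constant independent of $R$,
\begin{align}\label{eq:coercive}
\langle\eta+B(t,u,v),v\rangle\geq\tfrac{1-c}{2}\Psi_u(v)-C\big(1+\E_t(u)+|v|^2\big).
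\end{align}
\end{lem}
\begin{proof}
Since $\E^1,\E^2_t\geq0$, estimate \eqref{eq:bE} follows from \ref{Ea}, \ref{Eb} and \ref{Ee}. The upper bound in \ref{Pb} gives $\|\xi\|_{V^*}^{q^*}\leq C(1+\Psi_u^*(\xi))$ for all $\xi\in V^*$. Together with \ref{Bb} this bounds $B$. It also bounds $\eta$ by \textsc{Young}'s inequality, because $\Psi_u^*(\eta)\leq\|\eta\|_{V^*}\|v\|_V$ by \eqref{eq:FY}. For \eqref{eq:coercive}, combine \ref{Bb} with $\langle\eta,v\rangle\geq\Psi_u(v)$, $-\langle B,v\rangle\leq c\Psi_u(v)+c\Psi_u^*(-B/c)$ and $\beta s^\nu\leq\frac{1-c}{2}s+C$ for $s\geq0$.
\end{proof}

As $U$ is dense in $\WW$, the bound \eqref{eq:bE} shows that the convergence in \ref{Ec} also holds weakly in $\WW^*$.

\begin{lem}[Weak limits]\label{le:limits}\mbox{}
\begin{itemize}
\item[$i)$] If $J_R\ni u_n\wto u$ in $U$, then $u\in J_R$ and $\D\E_t(u_n)\wto\D\E_t(u)$ in $U^*$. If also $v_n\wto v$ in $V$, then $B(t,u_n,v_n)\to B(t,u,v)$ in $V^*$.
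\item[$ii)$] If the sequences in \ref{Pc} satisfy $\limsup_n\int_0^T\langle\eta_n,v_n\rangle\dd t\leq\int_0^T\langle\eta,v\rangle\dd t$, then $\eta\in\partial\Psi_u(v)$ a.e.
\end{itemize}
\end{lem}
\begin{proof}
$i)$ By \ref{Ea}, $\E_t$ is weakly sequentially lower semicontinuous, so $u\in J_R$. The claim on $B$ follows from \ref{Ba}, since each argument on which $B$ depends converges strongly by compactness. If $U\emb\WW$ is compact, the claim on $\D\E_t=A+\D\E^2_t$ follows likewise from \ref{Ec}. In general, \ref{Ed} gives
\[
\langle\D\E^2_t(u_n),w\rangle\leq\E^2_t(u_n+w)-\E^2_t(u_n)+\E^1(w)+\lambda|w|^2\quad\text{for }w\in U.
\]
By \ref{Ea}, any weak cluster point $\xi\in U^*$ of the bounded sequence $\D\E^2_t(u_n)$ satisfies this inequality with $u$ in place of $u_n$. Replacing $w$ by $\pm sw$ and letting $s\searrow0$ yields $\xi=\D\E^2_t(u)$.

$ii)$ By \ref{Pc} and the equality case of \eqref{eq:FY}, the nonnegative function $\Psi_u(v)+\Psi_u^*(\eta)-\langle\eta,v\rangle$ has a nonpositive integral. It therefore vanishes a.e.
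\end{proof}

\subsection{Chain rules}
\begin{lem}[Lower-order part]\label{le:chain}
Let $I\subset[0,T]$ be a compact interval and let $u\in\rW^{1,1}(I;\WW)$ take its values in a bounded subset of $U$. Then $t\mapsto\E^2_t(u(t))$ is absolutely continuous, with derivative $\langle\D\E^2_t(u),u'\rangle+\partial_t\E_t(u)$ a.e.
\end{lem}
\begin{proof}
The union $K$ of all segments $[u(s),u(t)]$ is compact in $\WW$ and bounded in $U$. Hence $\E_0$ is bounded on $K$, and $K\subset J_R$ for some $R$ by \eqref{eq:times}. The mean value theorem provides $w_h\in[u(t),u(t+h)]$ with
\[
\E^2_{t+h}(u(t+h))-\E^2_t(u(t))=\langle\D\E^2_{t+h}(w_h),u(t+h)-u(t)\rangle+\E^2_{t+h}(u(t))-\E^2_t(u(t)).
\]
By \eqref{eq:bE}, this is at most $C(\|u(t+h)-u(t)\|_{\WW}+|h|)$ in modulus, which proves absolute continuity. At an interior point where $u$ is differentiable, divide by $h$ and use that $\D\E^2_{t+h}(w_h)\wto\D\E^2_t(u(t))$ in $\WW^*$ as $h\to0$.
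\end{proof}

We equip $U\times H$ with the \textsc{Hilbert} norm $\|(u,v)\|^2:=\langle Au,u\rangle+|v|^2$.

\begin{lem}[Quadratic part]\label{le:wave}
Let $u\in\rL^\infty(0,T;U)\cap\rW^{1,\infty}(0,T;H)\cap\rW^{2,1}(0,T;Z^*)$ satisfy $u'\in\rL^q(0,T;V)$ and
\[
u''+Au=g\in\rL^2(0,T;H)+\rL^{q^*}(0,T;V^*).
\]
Then $z:=(u,u')\in\rC([0,T];U\times H)$ and
\begin{align}\label{eq:wave}
\tfrac12\|z(t)\|^2=\tfrac12\|z(0)\|^2+\int_0^t\langle g,u'\rangle\dd r\quad\text{for all }t\in[0,T].
\end{align}
\end{lem}
\begin{proof}
Fix $T'\in(0,T)$. For $0<h<T-T'$ and $t\in[0,T']$, write $y_h(t):=\frac1h\int_t^{t+h}y\dd r$. Averaging commutes with $A$ and with differentiation, so $u_h''+Au_h=g_h$. Since $z$ is essentially bounded, $z_h=(u_h,u_h')$ is \textsc{Lipschitz} continuous in $U\times H$. In particular, $u_h'=(u')_h$ lies in $U\cap V$ a.e.\ and is an admissible test function. Therefore
\begin{align}\label{eq:averaged}
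\frac{\mathrm{d}}{\mathrm{d}t}\,\tfrac12\|z_h\|^2=\langle g_h,u_h'\rangle\quad\text{a.e. in }(0,T').
\end{align}
By linearity, the same computation applies to $u_h-u_k$. Integrating it between $s$ and $t$ and taking the mean over $s\in(0,T')$, we find
\[
\max_{t\in[0,T']}\|z_h(t)-z_k(t)\|^2\leq\frac1{T'}\int_0^{T'}\|z_h-z_k\|^2\dd r+2\int_0^{T'}|\langle g_h-g_k,u_h'-u_k'\rangle|\dd r.
\]
The right-hand side tends to zero as $h,k\to0$. Indeed, $z_h\to z$ in $\rL^2(0,T';U\times H)$, $u_h'\to u'$ in $\rL^2(0,T';H)\cap\rL^q(0,T';V)$, and $g_h\to g$ in $\rL^2(0,T';H)+\rL^{q^*}(0,T';V^*)$.

Thus $z_h$ converges uniformly on $[0,T']$ in $U\times H$. Its limit equals $z$ at every point, as $z$ is continuous in $H\times Z^*$. Integrating \eqref{eq:averaged} and letting $h\to0$ gives \eqref{eq:wave} for $t<T$. The same argument for $u(T-\cdot)$ shows that $z$ is continuous at $T$, so \eqref{eq:wave} holds there as well.
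\end{proof}

\subsection{Approximation scheme and a priori estimates}
Let $X\subset Z$ be a finite-dimensional subspace. Define $P:Z^*\to X$ by $(P\xi,w)=\langle\xi,w\rangle$ for all $w\in X$; on $H$ this is the orthogonal projection. A \emph{\textsc{Galerkin} solution} on $[0,T']$ is a pair $u\in u_0+\rW^{2,1}(0,T';X)$, $\eta\in\rL^{q^*}(0,T';V^*)$ with $u(0)=u_0$, $u'(0)=Pv_0$ and
\begin{align}\label{eq:Galerkin}
u''=P\big(f-\eta-\D\E_t(u)-B(t,u,u')\big),\qquad\eta\in\partial\Psi_u(u')\quad\text{a.e.}
\end{align}
Set $e(t):=\frac12|u'(t)|^2+\E_t(u(t))$. Testing \eqref{eq:Galerkin} with $u'(t)\in X$ and using Lemma \ref{le:chain}, we obtain the energy identity
\begin{align}\label{eq:energy}
\int_0^t\langle\eta,u'\rangle\dd r=e(0)-e(t)+\int_0^t\big(\partial_r\E_r(u)+\langle f-B(r,u,u'),u'\rangle\big)\dd r.
\end{align}
By \eqref{eq:coercive} and \ref{Eb}, it implies $e'+\frac{1-c}{2}\Psi_u(u')\leq C(1+|f|)(1+e)$ a.e. Moreover, $e(0)\leq e_0:=\frac12|v_0|^2+\E_0(u_0)$. \textsc{Gronwall}'s lemma therefore gives $M\geq e_0$, independent of $X$, $T'$ and the solution, such that
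\begin{align}\label{eq:apriori}
e(t)+\int_0^t\Psi_u(u')\dd r\leq M\quad\text{for all }t\in[0,T'].
\end{align}

\begin{lem}[Finite-dimensional problem]\label{le:Galerkin}
There is a \textsc{Galerkin} solution on $[0,T]$.
\end{lem}
\begin{proof}
Fix $\rho>\sqrt{2M}$ and let $\pi$ be the radial retraction of $X$ onto $\{w\in X:|w|\leq\rho\}$. For $\tau=T/N$, partition $[0,T]$ into $N$ intervals of length $\tau$, all but the last open on the right. Let $\underline{t}$ be the left endpoint of the interval containing $t$. Interval by interval, put $w_\tau(t):=\pi v_\tau(\underline{t})$, choose a constant value $\eta_\tau(t)\in\partial\Psi_{u_\tau(\underline{t})}(w_\tau(t))$, and define
\begin{align}\label{eq:polygon}
\begin{split}
u_\tau(t)&:=u_0+\int_0^tw_\tau\dd r,\\
v_\tau(t)&:=Pv_0+\int_0^tP\big(f-\eta_\tau-\D\E_r(u_\tau)-B(r,u_\tau,w_\tau)\big)\dd r.
\end{split}
\end{align}
The values of $u_\tau$ stay in the compact set $\{u_0+x:x\in X,\ |x|\leq\rho T\}\subset U$, hence in some $J_R$. All norms on $X$ are equivalent, so $w_\tau$ is uniformly bounded in $V$. By Lemma \ref{le:bounds}, $\eta_\tau$ and all integrands other than $Pf$ are bounded uniformly in $\tau$.

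By the \textsc{Arzel\`a--Ascoli} theorem, along a sequence $\tau\to0$ we have $u_\tau\to u$ and $v_\tau\to v$ uniformly, and $\eta_\tau\wto\eta$ in $\rL^{q^*}(0,T;V^*)$. Then also $u_\tau(\underline{t})\to u(t)$ in $U$ and $w_\tau(t)\to\pi v(t)$ in $Z$, uniformly in $t$. Lemma \ref{le:limits}\,$ii)$ gives $\eta\in\partial\Psi_u(\pi v)$ a.e. By \ref{Ec}, \ref{Ba} and dominated convergence, \eqref{eq:polygon} holds for $(u,v,\pi v,\eta)$ in place of $(u_\tau,v_\tau,w_\tau,\eta_\tau)$.

Thus $(u,\eta)$ is a \textsc{Galerkin} solution, with $u'=v$, on every interval $[0,T']$ on which $|v|\leq\rho$. On such an interval, \eqref{eq:apriori} gives $|v|\leq\sqrt{2M}<\rho$. Since $v$ is continuous and $|v(0)|<\rho$, the value $\rho$ is never reached.
\end{proof}

\subsection{Compactness}
Choose finite-dimensional spaces $X_1\subset X_2\subset\cdots$ with dense union in $Z$. Let $(u_n,\eta_n)$ be a \textsc{Galerkin} solution on $[0,T]$ for $X_n$, and put $B_n(t):=B(t,u_n(t),u_n'(t))$.

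\begin{lem}[Compactness]\label{le:compact}
There are $R>0$, a subsequence, and a pair $(u,\eta)$ satisfying \eqref{eq:equation}, $u(0)=u_0$ and $u'(0)=v_0$, such that $u\in\rW^{1,\infty}(0,T;H)\cap\rW^{2,1}(0,T;Z^*)$ and
\begin{subequations}\label{eq:conv}
\begin{align}
u_n'\wto u'\quad&\text{in }\rL^q(0,T;V)\text{ and in }\rL^2(0,T;H),\label{eq:c1}\\
\eta_n\wto\eta\quad&\text{in }\rL^{q^*}(0,T;V^*),\label{eq:c2}\\
J_R\ni u_n(t)\wto u(t)\quad&\text{in }U\text{ for every }t,\label{eq:c3}\\
u_n'(t)\wto u'(t)\quad&\text{in }H\text{ for every }t,\label{eq:c4}\\
B_n\to B(\cdot,u,u')\quad&\text{in }\rL^{q^*}(0,T;V^*).\label{eq:c5}
\end{align}
\end{subequations}
\end{lem}
\begin{proof}
By \eqref{eq:apriori} and \eqref{eq:times}, $|u_n'(t)|\leq\sqrt{2M}$ and $u_n(t)\in J_R$ with $R=e^{C_1T}M$. By \ref{Pb} and \eqref{eq:bB}, the sequences $u_n'$, $\eta_n$ and $B_n$ are then bounded in $\rL^q(0,T;V)$, $\rL^{q^*}(0,T;V^*)$ and $\rL^{q^*/\nu}(0,T;V^*)$, respectively. Pass to a subsequence along which $u_n'\wto v$ in the spaces of \eqref{eq:c1}, and $\eta_n\wto\eta$ and $B_n\wto\zeta$ in $\rL^{q^*}(0,T;V^*)$. Put $u(t):=u_0+\int_0^tv\dd r$. Then $u_n(t)\wto u(t)$ in $H$, and the bound in $U$ gives \eqref{eq:c3}.

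By Lemmas \ref{le:bounds} and \ref{le:limits}\,$i)$, $\D\E_t(u_n(t))\wto\D\E_t(u(t))$ in $U^*$ for every $t$, with a uniform bound. We may thus define
\[
y(t):=v_0+\int_0^t\big(f-\eta-\D\E_r(u)-\zeta\big)\dd r\in Z^*.
\]
Integrating \eqref{eq:Galerkin} shows that $(u_n'(t),w)\to\langle y(t),w\rangle$ for every $t$ and every $w\in\bigcup_mX_m$. These $w$ are dense in $Z$ and $u_n'(t)$ is bounded in $H$. Hence $y(t)\in H$ and $u_n'(t)\wto y(t)$ in $H$. By dominated convergence, $y=v$ a.e., and we take $y$ as the representative of $u'$. This proves \eqref{eq:c4}, the stated regularity, the initial conditions, and \eqref{eq:equation} with $\zeta$ in place of $B(\cdot,u,u')$.

It remains to prove \eqref{eq:c5}, which also identifies $\zeta$. The function $B(\cdot,u,u')$ is measurable by \ref{Ba} and lies in $\rL^{q^*/\nu}(0,T;V^*)$ by \eqref{eq:bB}. For $L>0$, set
\[
d_n(t):=\|B_n(t)-B(t,u(t),u'(t))\|_{V^*},\qquad G_n:=\{t:\|u_n'(t)\|_V\leq L\}.
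\]
Fix $t$. Along the indices $n$ with $t\in G_n$, if there are infinitely many, \eqref{eq:c4} improves to weak convergence in $V$. Lemma \ref{le:limits}\,$i)$ therefore gives $\mathbf{1}_{G_n}d_n\to0$ pointwise. Since $B_n$ is uniformly bounded on $G_n$ by \eqref{eq:bB}, dominated convergence yields $\int_{G_n}d_n^{q^*}\dd t\to0$. The complement of $G_n$ has measure at most $CL^{-q}$, so \textsc{H\"older}'s inequality gives
\[
\limsup_{n\to\infty}\int_0^Td_n^{q^*}\dd t\leq\sup_n\Big(\int_0^Td_n^{q^*/\nu}\dd t\Big)^{\nu}\,(CL^{-q})^{1-\nu}.
\]
Letting $L\to\infty$ proves \eqref{eq:c5}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $(u,\eta)$ be as in Lemma \ref{le:compact}, and recall that $S=f-B(\cdot,u,u')$. By \eqref{eq:c1}, $u-u_0\in\rW^{1,q}(0,T;V)$. By \eqref{eq:equation} and Lemma \ref{le:bounds}, $u''-f\in\rL^{q^*}(0,T;Z^*)$.

If $\E^2\neq0$, then $V\emb\WW$. In that case $u\in\rW^{1,q}(0,T;\WW)$, and $\D\E^2_t(u(t))$ is weakly continuous and bounded in $\WW^*$, hence in $V^*$. In either case,
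\[
u''+Au=S-\eta-\D\E^2_t(u)\in\rL^2(0,T;H)+\rL^{q^*}(0,T;V^*).
\]
Lemma \ref{le:wave} gives $u\in\rC([0,T];U)\cap\rC^1([0,T];H)$. Adding the identities of Lemmas \ref{le:wave} and \ref{le:chain} shows that \emph{the limit $(u,\eta)$ itself satisfies \eqref{eq:energy} for every $t\in[0,T]$}, with $e(0)=e_0$.

Now let $e_n$ be the total energy of $u_n$, and consider \eqref{eq:energy} for $(u_n,\eta_n)$ at $t=T$. We have $e_n(0)\leq e_0$. By \eqref{eq:c3}, \eqref{eq:c4} and weak lower semicontinuity, $\liminf_ne_n(T)\geq e(T)$. By \eqref{eq:c1} and \eqref{eq:c5}, $\int_0^T\langle f-B_n,u_n'\rangle\dd r\to\int_0^T\langle S,u'\rangle\dd r$. The term $\partial_r\E_r(u_n)$ is handled by \ref{Eb} and \textsc{Fatou}'s lemma, which applies because of \eqref{eq:bE}. Altogether,
\[
\limsup_{n\to\infty}\int_0^T\langle\eta_n,u_n'\rangle\dd r\leq e_0-e(T)+\int_0^T\big(\partial_r\E_r(u)+\langle S,u'\rangle\big)\dd r=\int_0^T\langle\eta,u'\rangle\dd r,
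\]
where the equality is \eqref{eq:energy} for the limit. Lemma \ref{le:limits}\,$ii)$ yields \eqref{eq:inclusion}. Consequently $\langle\eta,u'\rangle=\Psi_u(u')+\Psi_u^*(\eta)$ a.e., and $\eta=S-\D\E_t(u)-u''$ by \eqref{eq:equation}. Inserting this into \eqref{eq:energy} gives \eqref{eq:EDB} for every $t\in[0,T]$.\qed

\begin{rem}
The $\lambda$-convexity \ref{Ed} was used only in Lemma \ref{le:limits}\,$i)$. It can therefore be dropped from Theorem \ref{th:main} whenever $U\emb\WW$ is compact.
\end{rem}

\end{document}
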